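\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Bool}{\{0,1\}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Unate gates, formula size, and the shrinkage exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much smaller does a Boolean formula become when all but a fraction
$p$ of its variables are fixed at random? For De~Morgan formulae,
H\aa stad showed that the size drops by a factor of about $p^2$: the
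shrinkage exponent is~$2$. Chockler and Zwick showed that a finite basis
has an exponent above~$1$ precisely when all its gates are unate. For the
basis $U_k$ of all unate gates of fan-in at most~$k$, however, the
exponent was only known to lie between $1+\Omega(1/k)$ and
$1+O(1/\log k)$.

We close this gap and prove that the shrinkage exponent of $U_k$ is
\[
  1+\frac{1}{\log_2k-1}+O\Bigl(\frac1{k\log k}\Bigr).
\]
Our lower bound is $\log k/\log\frac{k+1}2$. For odd $k$, we show that
this is also the exact exponent of Khrapchenko's method over~$U_k$. For
$k=3$, we obtain formula size lower bounds of $n^{1.58}$ for parity and
$\Omega(n^{2.58})$ for Andreev's function. Finally, we determine the
shrinkage exponent exactly for an infinite family of bases whose exponents
lie strictly between $1$ and~$2$.
\end{abstract}

\section{Introduction}

The strongest known lower bounds on the size of De~Morgan formulae come
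from random restrictions. Leave each variable free with probability~$p$,
give the others random values, and simplify. The number of leaves
obviously drops by a factor of~$p$. Since a constant at an AND or OR gate
can make the other argument irrelevant, it actually drops by a factor of
about $p^\Gamma$ for some $\Gamma>1$. The best possible $\Gamma$ is the
\emph{shrinkage exponent}, and it yields explicit functions that need
formulae of size $n^{1+\Gamma-o(1)}$ \cite{And87}. H\aa stad \cite{Has98}
proved that $\Gamma=2$ for the De~Morgan basis. This paper asks what
becomes of his theorem when other gates are allowed.

The qualitative answer is known. Call a gate \emph{unate} if it is
increasing or decreasing in each of its arguments. Chockler and Zwick
\cite{CZ01} proved that a finite complete basis has shrinkage exponent
greater than~$1$ if, and only if, all its gates are unate. The extremal
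case is therefore the basis $U_k$ of all unate gates of fan-in at
most~$k$. Here the known bounds are far apart. From below, one has
$1+1/(3k-4)$ in general and $4/3$ for $k=3$ \cite{CZ01}. From above,
formulae for parity give $1+1/\log_2\lfloor k/2\rfloor$. Thus even the
order of magnitude of $\Gamma(U_k)-1$ was open.

We show that the upper bound is essentially the truth. For all $k\ge4$,
\[
  \frac{\log k}{\log\frac{k+1}{2}}\ \le\ \Gamma(U_k)\ \le\
  1+\frac1{\log_2\lfloor k/2\rfloor}\,,
\]
and the two sides differ by $O(1/(k\log k))$. For instance,
$\Gamma(U_{100})$ lies between $1.174$ and $1.178$, whereas the earlier
lower bound is below $1.004$. Our lower bound also holds for $k=3$, where
it equals $\log_23>1.58$. In particular, formulae with ternary majority
gates need size $\Omega(n^{2.58})$ to compute Andreev's function.

The proof has two independent ingredients. The first is a transfer
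theorem: over any unate basis, the shrinkage exponent is at least the
exponent with which Khrapchenko's lower bound \cite{Khr71} holds. We prove
it by halving the formula recursively into pieces that have at most one
hole. A piece is unate in its hole, so it can be simplified without
duplicating whatever is plugged into that hole. It then suffices to count
the pieces that still depend on two variables.

The second ingredient is a Khrapchenko bound for $U_k$ that is optimal for
every odd~$k$. The difficulty is that the sub-formulae below a gate can
have very different sizes, and that any loss at a single gate is
multiplied along the formula. We give one explicit weighting of the
arguments that works for all unate gates and all sizes. A refinement of
this weighting shows that, for every $r\ge64$, there is a basis with
shrinkage exponent exactly $1+1/\log_2r$. We know of no earlier basis
whose exponent was determined and differs from $1$ and~$2$.

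\paragraph{Related work}
Subbotovskaya \cite{Sub61} introduced shrinkage and proved $\Gamma\ge3/2$
for the De~Morgan basis. After improvements in \cite{IN93,PZ93}, H\aa stad
\cite{Has98} reached the exponent~$2$, and Tal \cite{Tal14} removed the
remaining logarithmic factor by means of quantum query algorithms. Filmus,
Meir, and Tal \cite{FMT23} extended H\aa stad's argument for balanced
formulae to random projections. We take two ideas from that argument:
conditioning on a filter of restrictions (Lemma~\ref{L-literal}), and
charging what survives to places where two literals meet.

Cherukhin proved superlinear bounds for parity \cite{Che00a} and
superquadratic bounds for explicit functions \cite{Che00b} over bases
beyond De~Morgan's. Sergeev \cite{Ser21} extended Khrapchenko's method to
$k$-ary bases. He showed that parity and majority need size
$n^{1+\Omega(1/\log k)}$ over $U_k$ and size $\Omega(n^{1.53})$
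over~$U_3$. This is the closest earlier work to our second ingredient. We
obtain the optimal leading constant for parity and raise $1.53$ to
$\log_23$.

Our weightings are dual solutions of the positive-weight adversary bound
\cite{SS06}. Laplante, Lee, and Szegedy \cite{LLS06} applied such
solutions to De~Morgan formulae. The version with input costs and its
behaviour under composition are due to H\o yer, Lee, and \v Spalek
\cite{HLS05}. Recursive halving of formulae goes back to Spira
\cite{Spi71} and Brent \cite{Bre74}, and Tal \cite{Tal14} also cuts
formulae into pieces to prove shrinkage. To simplify a piece, we write a
unate function with a single occurrence of a chosen argument, as
Berkholz, Kuske, and Schwarz do in \cite[Section~3.2]{BKS25}.

\section{Definitions}

We write $[n]$ for $\{1,\dots,n\}$, $\log$ for the binary logarithm, and
$\norm{w}_\gamma=(\sum_iw_i^\gamma)^{1/\gamma}$ for a vector $w$ with
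non-negative entries.

\paragraph{Bases and formulae}
A Boolean function is \emph{unate} if it becomes monotonically increasing
after negating some of its arguments. A \emph{basis} is a finite set $B$
of Boolean functions, called \emph{gates}, that contains $\land$, $\lor$,
and~$\lnot$. It is unate if all its gates are. For $k\ge2$, the basis
$U_k$ consists of all unate functions of arity at most~$k$.

A \emph{formula} over $B$ is a tree with gates from $B$ at its inner nodes
and with variables or constants at its leaves. Its \emph{size} $|\varphi|$
is the number of leaves that carry a variable. We write $L_B(f)$ for the
least size of a formula over $B$ that computes~$f$. By evaluating constant
sub-formulae and contracting chains of gates with only one non-constant
argument, a formula of size $s$ can be brought to $O(s+1)$ nodes. Counting
all nodes would therefore give the same shrinkage exponents. A
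\emph{literal} is a function of the form $x_i$ or~$\lnot x_i$.

\paragraph{Random restrictions}
A \emph{restriction} is a map
$\rho\colon\{x_1,\dots,x_n\}\to\{0,1,*\}$. The variables mapped to $*$ are
\emph{free}, and $f|_\rho$ results from $f$ by fixing the others. Under
the distribution $\cR_p$, the variables are independently mapped to $*$
with probability $p$ and to each of $0$ and $1$ with probability
$(1-p)/2$.

\begin{defi}[Shrinkage exponent]
The \emph{shrinkage exponent} $\Gamma(B)$ is the supremum of all $\gamma$
for which there is a constant $C$ such that
\begin{equation}\label{eq:shrink}
  \Ex_{\rho\sim\cR_p}\bigl[L_B(f|_\rho)\bigr]\le
  C\cdot\bigl(p^\gamma L_B(f)+1\bigr)
\end{equation}
for all Boolean functions $f$ and all $0<p\le1$.
\end{defi}

The following example is the known source of upper bounds
(cf.~\cite{CZ01,Ser21}).

\begin{exa}\label{E-parity}
Let $r\ge2$. We divide the index set $[r]\times\Bool$ into the $r$
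\emph{pairs} $\{(j,0),(j,1)\}$. A \emph{transversal} is a set that
contains exactly one index from each pair. It is \emph{odd} if it contains
an odd number of indices $(j,1)$. Let $h_r$ be the monotone gate with
these $2r$ arguments that is true if, and only if, its true arguments
include an odd transversal. Then
\[
  h_r(\lnot y_1,y_1,\dots,\lnot y_r,y_r)=y_1\oplus\dots\oplus y_r\,.
\]
Hence, if $h_r\in B$, the parity of $n=r^d$ variables has a formula of
size $(2r)^d$ over~$B$.

A restricted parity depends on all free variables, so its expected size is
at least~$pn$. Suppose that \eqref{eq:shrink} holds, let $d$ be large, and
take $p=2C/n$. This gives $(2r)^d\ge(r^d/(2C))^\gamma$. Letting $d$ grow,
we obtain $\Gamma(B)\le1+1/\log r$.
\end{exa}

\paragraph{Khrapchenko's measure}
For $X,Y\subseteq\Bool^n$, let $E(X,Y)$ be the set of all
$(x,y)\in X\times Y$ that differ in exactly one position. Set
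\[
  K(f)=\max\biggl\{\frac{|E(X,Y)|}{\sqrt{|X|\,|Y|}}\ :\
  \emptyset\ne X\subseteq f^{-1}(1),\
  \emptyset\ne Y\subseteq f^{-1}(0)\biggr\},
\]
with $K(f)=0$ for constant~$f$. Fixing variables does not increase~$K$.
For the parity of $n$ variables, $K=n$. Up to normalisation, the following
notion is the subject of \cite{Ser21}.

\begin{defi}[Khrapchenko exponent]
The \emph{Khrapchenko exponent} $\chi(B)$ is the largest $\gamma$ such
that $K(f)^\gamma\le L_B(f)$ for all~$f$.
\end{defi}

Since $K(f)$ is at most the number of variables on which $f$ depends, we
have $\chi(B)\ge1$. Since parity has De~Morgan formulae of quadratic size,
we have $\chi(B)\le2$.

\section{Unate gates of fan-in $k$ have shrinkage exponent about
$1+1/\log k$}

For $k\ge2$, define
\[
  \gamma_k=\frac{\log k}{\log\frac{k+1}2}\,.
\]
From $\sqrt k<\frac{k+1}2<k$, we get $1<\gamma_k<2$. Our main theorem says
that formulae over $U_k$ shrink with this exponent, without any
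logarithmic loss.

\begin{thm}\label{T-main}
Let $k\ge2$ and let $B\subseteq U_k$ be a basis. Then
$\chi(B)\ge\gamma_k$. Moreover, there is a constant $C$ such that, for
every function $f$ with $s=L_B(f)$ and every $0<p\le1$,
\[
  \Ex_{\rho\sim\cR_p}\bigl[L_B(f|_\rho)\bigr]\le
  C\cdot\bigl(p^{\gamma_k}s+p\,s^{1/\gamma_k}\bigr)\,.
\]
\end{thm}

We have $p\,s^{1/\gamma}=(p^\gamma s)^{1/\gamma}\le p^\gamma s+1$ for
$\gamma\ge1$, so the theorem implies \eqref{eq:shrink} with
$\gamma=\gamma_k$. We draw two consequences before turning to the proof.

\begin{cor}\label{C-exponent}
We have $\Gamma(U_3)\ge\log3$. For $k\ge4$, we have
$\gamma_k\le\Gamma(U_k)\le1+1/\log\lfloor k/2\rfloor$. In particular, as
$k\to\infty$,
\[
  \Gamma(U_k)=1+\frac1{\log k-1}+O\Bigl(\frac1{k\log k}\Bigr).
\]
\end{cor}

\begin{proof}
The lower bounds come from Theorem~\ref{T-main}. The upper bound comes
from Example~\ref{E-parity} with $r=\lfloor k/2\rfloor$. For the last
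claim, note that $\log\frac{k+1}2$ and $\log\lfloor k/2\rfloor$ are both
$\log k-1+O(1/k)$.
\end{proof}

From here on, the constants hidden in $O$ and $\Omega$ may depend on the
basis and on the exponent under consideration.

\emph{Andreev's function} \cite{And87} receives the truth table of a
function $g\colon\Bool^b\to\Bool$ together with $b$ blocks of
$t=\lfloor2^b/b\rfloor$ bits each. It applies $g$ to the parities of the
blocks. Its number of variables is $n=2^b+bt=\Theta(2^b)$.

\begin{cor}\label{C-andreev}
Over $U_k$, the parity of $n$ variables needs formulae of size at least
$n^{\gamma_k}$, and Andreev's function needs formulae of size
\[
  \Omega\biggl(\frac{n^{1+\gamma_k}}
  {(\log n)^{\gamma_k}(\log\log n)^{1+\gamma_k}}\biggr).
\]
\end{cor}

\begin{proof}
The first claim follows from $\chi(U_k)\ge\gamma_k$. For the second, we
use Andreev's argument. At most $2^{O(s+1)}b^s$ functions of $b$ variables
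have formulae of size at most~$s$. Hence some $g$ satisfies
$L_{U_k}(g)=\Omega(2^b/\log b)$. Let $f$ result from Andreev's function by
fixing the truth table to that of~$g$.

Let $b$ be large and $p=\ln(2b)/t$. With probability at least
$1-be^{-pt}=1/2$, every block keeps a free variable. In that case $g$ can
be obtained from $f|_\rho$ by fixing, renaming, and negating variables. So
\eqref{eq:shrink} gives
$\frac12L_{U_k}(g)\le C(p^{\gamma_k}L_{U_k}(f)+1)$, which is the claimed
bound.
\end{proof}

We prove Theorem~\ref{T-main} in three steps.

\paragraph{Step 1 (Section~\ref{SS-transfer})}
We show that a Khrapchenko bound for a unate basis implies shrinkage with
the same exponent.

\paragraph{Step 2 (Section~\ref{SS-schemes})}
We reduce the Khrapchenko bound to the following property of single gates.
The weight $w_i$ stands for the $\gamma$-th root of the size of the $i$-th
argument.

\begin{defi}[Schemes]\label{D-scheme}
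Let $h\colon\Bool^k\to\Bool$, let $w\in(0,\infty)^k$, and let $\Lambda>0$.
A \emph{$\Lambda$-scheme} for $(h,w)$ assigns to each $a\in\Bool^k$ a
vector $\pi_a\in[0,1]^k$ with $\sum_i\pi_a(i)\le1$, such that
\begin{equation}\label{eq:scheme}
  \sum_{i\,:\,a_i\ne b_i}\frac{\sqrt{\pi_a(i)\,\pi_b(i)}}{w_i}\ \ge\
  \frac1\Lambda\qquad\text{whenever }h(a)\ne h(b).
\end{equation}
For $\gamma\ge1$, the gate $h$ is \emph{$\gamma$-admissible} if $(h,w)$
has a $\norm w_\gamma$-scheme for every~$w$.
\end{defi}

A $\Lambda$-scheme is also a $\Lambda'$-scheme for all
$\Lambda'\ge\Lambda$. Hence a $\gamma$-admissible gate is
$\gamma'$-admissible for all $1\le\gamma'\le\gamma$.

\paragraph{Step 3 (Section~\ref{SS-unate})}
We show that every gate in $U_k$ is $\gamma_k$-admissible.

\subsection{Khrapchenko bounds yield shrinkage}\label{SS-transfer}

We first bound the probability that a function collapses to a literal. A
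set $\cF$ of restrictions is a \emph{filter} if it is closed under fixing
further variables. The next lemma is a version of H\aa stad's main lemma
\cite{Has98} that refers only to $K(f)$, and not to a formula for~$f$.

\begin{lem}\label{L-literal}
Let $0<p\le1/2$, let $\rho\sim\cR_p$, and let $f$ and $g$ be Boolean
functions.
\begin{enumerate}
\item For every filter $\cF$,
\[
  \Pr[\rho\in\cF\text{ and }f|_\rho\text{ is a literal}]\le
  2p\,K(f)\Pr[\rho\in\cF]\,.
\]
\item The probability that $f|_\rho$ and $g|_\rho$ are literals of two
different variables is at most $4p^2K(f)K(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All restrictions with the same set $T$ of free variables have the same
probability, say~$\omega_T$. Among these restrictions, let $X_T$ and $Y_T$
consist of those in $\cF$ that make $f$ constantly~$1$ and constantly~$0$,
respectively. By setting the variables in $T$ to~$0$, we regard $X_T$ and
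$Y_T$ as subsets of $f^{-1}(1)$ and~$f^{-1}(0)$.

Suppose that $\rho\in\cF$ and that $f|_\rho$ is a literal of~$x_i$. Let
$T$ be the set of the other free variables. The two ways of fixing $x_i$
give an element of $E(X_T,Y_T)$. Together with $T$, this element
determines~$\rho$. The probability of $\rho$ is
$\frac{2p}{1-p}\omega_T\le4p\,\omega_T$. The probability in question is
therefore at most
\[
  4p\sum_T\omega_T\,K(f)\sqrt{|X_T|\,|Y_T|}
  \le2p\,K(f)\sum_T\omega_T\bigl(|X_T|+|Y_T|\bigr)
  \le2p\,K(f)\Pr[\rho\in\cF]\,.
\]

(2) For $j\in[n]$, let $\rho_j$ be the part of $\rho$ that concerns the
variables other than~$x_j$. Let $\cF_j$ be the set of restrictions of
these variables that turn $g$ into a literal of~$x_j$. This set is a
filter.

Suppose that $g|_\rho$ is a literal of $x_j$ and that $f|_\rho$ is a
literal of another variable. Then $x_j$ is free, $\rho_j\in\cF_j$, and
$\rho_j$ turns $f|_{x_j=0}$ into a literal. Applying (1) twice, we bound
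the total probability by
\[
  \sum_jp\cdot2p\,K(f)\Pr[\rho_j\in\cF_j]
  =2p\,K(f)\Pr[g|_\rho\text{ is a literal}]\le4p^2K(f)K(g)\,.\qedhere
\]
\end{proof}

Now fix a basis $B\subseteq U_k$. A \emph{term} is a formula over $B$ in
the variables $x_1,\dots,x_n$ and one further variable~$z$, the
\emph{hole}. The hole occurs at most once, does not count towards the
size, and is never fixed by a restriction. We write $\sigma[\tau]$ for the
result of substituting $\tau$ for the hole of~$\sigma$.

\begin{lem}\label{L-cut}
Every term $\tau$ with $|\tau|\ge2$ has one of the forms
\[
  \sigma_0\bigl[g(\sigma_1,\dots,\sigma_a)\bigr]
  \qquad\text{or}\qquad
  \sigma_0\bigl[g\bigl(\sigma_1,\dots,
  \sigma_i[h(\sigma_{a+1},\dots,\sigma_{a+b})],\dots,\sigma_a\bigr)\bigr],
\]
where $g,h\in B$ and the $\sigma_j$ are terms of size at most $|\tau|/2$
whose sizes add up to~$|\tau|$.
\end{lem}

We call the $\sigma_j$ the \emph{parts} of~$\tau$. There are at most
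$2k+1$ of them.

\begin{proof}
Let $v$ be a lowest node whose sub-tree has size greater than $|\tau|/2$.
Since $|\tau|\ge2$, it is an inner node. The sub-trees at its children
have size at most $|\tau|/2$, and so does the portion of $\tau$ outside
the sub-tree of~$v$.

If $\tau$ has no hole or the hole lies below~$v$, then cutting at $v$
gives the first form. Otherwise, we also cut at the lowest common ancestor
$u$ of $v$ and the hole. Since $v$ and the hole lie in the sub-trees of
different children of~$u$, no part receives two holes. This gives the
second form.
\end{proof}

We are ready for the transfer theorem.

\begin{prop}\label{P-transfer}
Let $B$ be a unate basis, and let $1\le\gamma<2$ with $\gamma\le\chi(B)$.
Then, for every function $f$ with $s=L_B(f)$ and every $0<p\le1$,
\[
  \Ex_{\rho\sim\cR_p}\bigl[L_B(f|_\rho)\bigr]
  =O\bigl(p^\gamma s+p\,s^{1/\gamma}\bigr)\,.
\]
Consequently, $\Gamma(B)\ge\chi(B)$ for every unate basis~$B$.
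\end{prop}

\begin{proof}
Let $B\subseteq U_k$. The bound is trivial for $p>1/2$, so let $p\le1/2$.
Take a formula $\varphi$ of size $s$ for~$f$. Split it into parts by
Lemma~\ref{L-cut}, split these again, and continue until only terms of
size at most~$1$ remain. All terms that arise, including $\varphi$, are
called \emph{pieces}. They form a tree in which the children of a piece
are its parts. This tree does not depend on~$\rho$.

A part has at most half the size of its parent. Two pieces with sizes in
the same interval $[2^j,2^{j+1})$ are therefore incomparable in the tree,
and they share no variable leaf of~$\varphi$. Hence, for every piece
$\tau$ and every $j\ge1$,
\begin{equation}\label{eq:count}
  \text{at most $|\tau|/2^j$ pieces at or below $\tau$ have their size in
  $[2^j,2^{j+1})$.}
\end{equation}

Given $\rho$, call a piece $\tau$ \emph{busy} if the function computed by
$\tau|_\rho$ depends on at least two of $x_1,\dots,x_n$. A busy piece has
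size at least~$2$. Let $N$ be the number of busy pieces.

\medskip\noindent\emph{The size after restriction.}
In any piece $\tau$, the hole occurs at most once and all gates above it
are unate. So $\tau$ is increasing or decreasing in~$z$, and it is
accordingly equivalent to
\[
  \tau[0]\lor\bigl(z\land\tau[1]\bigr)
  \qquad\text{or}\qquad
  \tau[1]\lor\bigl(\lnot z\land\tau[0]\bigr)\,.
\]
If $\tau$ is not busy, then $\tau[0]|_\rho$ and $\tau[1]|_\rho$ compute
constants or literals. In that case $\tau|_\rho$ is equivalent to a term
of size at most~$2$.

Suppose that $\varphi$ is busy. Starting from $\varphi$, keep replacing
busy pieces by their parts. This expresses $\varphi$ through gates and at
most $(2k+1)N$ pieces that are not busy. After applying $\rho$, replace
each of these pieces by an equivalent term of size at most~$2$. No hole is
duplicated, so the sizes add up. If $\varphi$ is not busy, then $f|_\rho$
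is a constant or a literal. By Lemma~\ref{L-literal}(1) and
$K(f)\le s^{1/\gamma}$, we obtain
\begin{equation}\label{eq:size}
  \Ex\bigl[L_B(f|_\rho)\bigr]\le2(2k+1)\,\Ex[N]+2p\,s^{1/\gamma}\,.
\end{equation}

\medskip\noindent\emph{The probability of being busy.}
Call a piece $\sigma$ \emph{critical} if it is busy but none of its parts
is. Then $\sigma|_\rho$ depends on two distinct variables $x_i$ and~$x_j$.
After the restriction, some part $\sigma'$ depends on $x_i$ and some part
$\sigma''$ depends on~$x_j$. Neither part is busy. Hence there are
$a,b\in\Bool$ such that $\sigma'[a]|_\rho$ is a literal of $x_i$ and
$\sigma''[b]|_\rho$ is a literal of~$x_j$.

There are $O(1)$ choices for $\sigma'$, $\sigma''$, $a$, and~$b$. The
formulae $\sigma'[a]$ and $\sigma''[b]$ have size at most $|\sigma|$, so
their functions have $K\le|\sigma|^{1/\gamma}$. By
Lemma~\ref{L-literal}(2), $\sigma$ is critical with probability
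$O(p^2|\sigma|^{2/\gamma})$.

Every busy piece $\tau$ has a critical piece at or below it. From
\eqref{eq:count} and $2/\gamma>1$, we get
\[
  \Pr[\tau\text{ is busy}]\le\sum_{1\le j\le\log|\tau|}
  \frac{|\tau|}{2^j}\cdot O\bigl(p^2\,2^{2j/\gamma}\bigr)
  =O\bigl(p^2|\tau|^{2/\gamma}\bigr)\,.
\]

\medskip\noindent\emph{The number of busy pieces.}
We use this estimate for the small pieces and the trivial bound~$1$ for
the large ones. By \eqref{eq:count} for $\tau=\varphi$,
\[
  \Ex[N]\le\sum_{j\ge1\,:\,2^j<p^{-\gamma}}\frac s{2^j}\cdot
  O\bigl(p^2\,2^{2j/\gamma}\bigr)
  +\sum_{j\,:\,2^j\ge p^{-\gamma}}\frac s{2^j}\,.
\]
Both sums are geometric. The first is
$O(p^2s\cdot p^{-(2-\gamma)})=O(p^\gamma s)$, and the second is at most
$2p^\gamma s$. Together with \eqref{eq:size}, this proves the bound.

For the last claim, take $\gamma=\chi(B)$ if $\chi(B)<2$, and let $\gamma$
tend to~$2$ otherwise.
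\end{proof}

\subsection{Schemes yield Khrapchenko bounds}\label{SS-schemes}

The second step is the usual composition argument for the adversary bound
(cf.~\cite{HLS05,LLS06}). We include it for completeness. It does not
require the arguments of a gate to use disjoint sets of variables.

\begin{prop}\label{P-schemes}
If all gates of a basis $B$ are $\gamma$-admissible, then
$\chi(B)\ge\gamma$.
\end{prop}

\begin{proof}
For a variable leaf $\ell$ and an input $x$, let $x_\ell$ be the value of
the variable at~$\ell$. We claim the following for every formula $\varphi$
and every real number $t>|\varphi|$. There are non-negative vectors $v_x$
for $x\in\Bool^n$, indexed by the variable leaves of $\varphi$, such that
$\norm{v_x}_2\le1$ and
\begin{equation}\label{eq:vectors}
  \sum_{\ell\,:\,x_\ell\ne y_\ell}v_x(\ell)\,v_y(\ell)\ge t^{-1/\gamma}
  \qquad\text{whenever }\varphi(x)\ne\varphi(y).
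\end{equation}
For a constant there is nothing to show, and for a variable we take
$v_x=1$.

Let $\varphi=h(\varphi_1,\dots,\varphi_k)$. Write $t=t_1+\dots+t_k$ with
$t_i>|\varphi_i|$, and let $v^i_x$ be the vectors for $\varphi_i$
and~$t_i$. Put $w_i=t_i^{1/\gamma}$, so that
$\norm w_\gamma=t^{1/\gamma}$, and take a $\norm w_\gamma$-scheme $\pi$
for $(h,w)$. With $a(x)=(\varphi_1(x),\dots,\varphi_k(x))$, let $v_x$ be
the concatenation of the vectors $\sqrt{\pi_{a(x)}(i)}\cdot v^i_x$. Its
norm is at most~$1$. Each $i$ with $\varphi_i(x)\ne\varphi_i(y)$
contributes at least $\sqrt{\pi_{a(x)}(i)\,\pi_{a(y)}(i)}/w_i$ to the sum
in~\eqref{eq:vectors}. So the claim follows from~\eqref{eq:scheme}.

Now let $\varphi$ compute $f$, and let $X\subseteq f^{-1}(1)$ and
$Y\subseteq f^{-1}(0)$. Add up \eqref{eq:vectors} over $E(X,Y)$. The
resulting sum ranges over triples $(x,y,\ell)$ in which $x$ and $y$ differ
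exactly in the variable at~$\ell$. Such a triple is determined by
$(x,\ell)$, and also by $(y,\ell)$. The Cauchy--Schwarz inequality gives
\[
  |E(X,Y)|\cdot t^{-1/\gamma}\le
  \Bigl(\sum_{x\in X}\norm{v_x}_2^2\Bigr)^{1/2}
  \Bigl(\sum_{y\in Y}\norm{v_y}_2^2\Bigr)^{1/2}\le\sqrt{|X|\,|Y|}\,.
\]
Hence $K(f)^\gamma\le t$ for every $t>L_B(f)$.
\end{proof}

\subsection{Schemes for unate gates}\label{SS-unate}

For $w\in(0,\infty)^k$ and $I\subseteq[k]$, write
$w(I)=\sum_{i\in I}w_i$, $q(I)=\sum_{i\in I}w_i^2$, and
$\overline I=[k]\setminus I$. Let $W=w([k])$ and $q=q([k])$, and define
\[
  \Lambda(w)=\frac{W^2+q}{2W}\,.
\]
Note that $q\le W^2$ and $\Lambda(w)\ge\sqrt q$. We first construct a
$\Lambda(w)$-scheme and then compare $\Lambda(w)$ with
$\norm w_{\gamma}$.

\begin{lem}\label{L-unate}
If $h\colon\Bool^k\to\Bool$ is unate and $w\in(0,\infty)^k$, then $(h,w)$
has a $\Lambda(w)$-scheme.
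\end{lem}

\begin{proof}
Negating an argument of $h$ does not affect the existence of a scheme, so
we assume that $h$ is increasing. For $P\subseteq[k]$, let
$Z_P=2\,w(P)\,w(\overline P)+q(P)$. For $a\in\Bool^k$, let
$P=\{i: a_i=h(a)\}$ and set
\[
  \pi_a(i)=\frac{w_i\,\bigl(2\,w(\overline P)+w_i\bigr)}{Z_P}
  \quad\text{for }i\in P,\qquad\qquad
  \pi_a(i)=0\quad\text{for }i\notin P.
\]
These numbers add up to~$1$, unless $P$ is empty.

Let $h(a)=1$ and $h(b)=0$, with associated sets $P=\{i:a_i=1\}$ and
$Q=\{i:b_i=0\}$. Then $a$ and $b$ differ on $T=P\cap Q$. This set is
non-empty, since otherwise $a\le b$. Put
\[
  t=w(T),\qquad u=w(P\setminus Q),\qquad v=w(Q\setminus P),\qquad
  e=w(\overline{P\cup Q}),
\]
so that $W=t+u+v+e$. What follows is symmetric in $P$ and~$Q$, so we
assume $v\le u$.

The function $\psi(y)=\sqrt{(2v+2e+y)(2u+2e+y)}$ is non-negative and
concave on $[0,\infty)$, and therefore subadditive. With $S=\psi(t)$, the
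left-hand side of \eqref{eq:scheme} is thus at least
\[
  \sum_{i\in T}\frac{\psi(w_i)}{\sqrt{Z_PZ_Q}}\ge\frac S{\sqrt{Z_PZ_Q}}\,.
\]
It remains to show that $\sqrt{Z_PZ_Q}\le\Lambda(w)\,S$. We have
\begin{align*}
  Z_P&=2(u+t)(v+e)+q(P)\,,\\
  Z_Q&=2(v+t)(u+e)+q(Q)\,,\\
  S^2&=4(u+e)(v+e)+2t(u+v+2e)+t^2\,.
\end{align*}
Since $q(P)+q(Q)\le q+q(T)$, these equations give
\begin{equation}\label{eq:sum}
  Z_P+Z_Q\le S^2+q-\Delta\,,\qquad\text{where }
  \Delta=2e(u+v+2e)+t^2-q(T)\ge0\,.
\end{equation}

\medskip\noindent\emph{Case 1: $S\ge q/W$.}
We claim that $(S-W)(S-q/W)\le\Delta$. If $S\le W$, then the left-hand
side is not positive. So let $S>W$. The inequality of arithmetic and
geometric means gives $S\le W+e$. Furthermore,
\[
  W-\frac qW\le\frac{W^2-t^2}W+\frac{t^2-q(T)}W
  \le2(u+v+e)+\frac{t^2-q(T)}W\,.
\]
Therefore
\[
  (S-W)\Bigl(S-\frac qW\Bigr)\le e\Bigl(e+W-\frac qW\Bigr)
  \le e(2u+2v+3e)+\frac eW\bigl(t^2-q(T)\bigr)\le\Delta\,,
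\]
as claimed. With \eqref{eq:sum}, we conclude that
\[
  2\sqrt{Z_PZ_Q}\le Z_P+Z_Q\le S^2+q-(S-W)\Bigl(S-\frac qW\Bigr)
  =2\Lambda(w)\,S\,.
\]

\medskip\noindent\emph{Case 2: $S<q/W$.}
Here $S^2<q^2/W^2\le q$. From $q(Q)\le v^2+t^2$ and $v\le u$, we get
\[
  Z_Q\le2(v+t)(u+e)+v^2+t^2\le4v(u+e)+2t(u+e)+t^2\le S^2\,.
\]
Hence $(S^2-Z_Q)(q-Z_Q)\ge0$. With \eqref{eq:sum}, this yields
\[
  Z_PZ_Q\le(S^2+q-Z_Q)\,Z_Q\le q\,S^2\le\Lambda(w)^2S^2\,.\qedhere
\]
\end{proof}

The quantity $\Lambda(w)$ depends only on the first two moments of~$w$.
This reduces the comparison with $\norm w_\gamma$ to a problem in one
variable. We state the reduction for general $\gamma$, because
Section~\ref{SS-exact} needs it again.

\begin{lem}\label{L-compare}
Let $k\ge2$, $m=k-1$, and $1<\gamma<2$. For $\xi\ge1$, define
\[
  R(\xi)=\xi+\frac{km}{2(\xi+m)}\qquad\text{and}\qquad
  G(\xi)=R(\xi)^\gamma-\xi^\gamma\,.
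\]
\begin{enumerate}
\item For every $w\in(0,\infty)^k$, there is $\xi\ge1$ such that
$\max_iw_i\le W\xi/(\xi+m)$ and such that $G(\xi)\le m$ implies
$\Lambda(w)\le\norm w_\gamma$.
\item If $\xi_0\ge1$ and $G'(\xi_0)\le0$, then $G$ is non-increasing on
$[\xi_0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $d_i=w_i-W/k$ and $V=\sum_id_i^2=q-W^2/k$. Put
\[
  a=\frac Wk+\sqrt{\frac{mV}k}\qquad\text{and}\qquad
  b=\frac Wk-\sqrt{\frac V{mk}}\,.
\]
Then $a+mb=W$ and $a^2+mb^2=q$, and $b>0$ because $q<W^2$. Let $\xi=a/b$.
Substituting these values gives $a=W\xi/(\xi+m)$ and
$\Lambda(w)=b\,R(\xi)$. The $d_i$ add up to~$0$, so the Cauchy--Schwarz
inequality gives $d_i^2\le m(V-d_i^2)$. Hence $w_i\le a$ for all~$i$.

We next show that $\sum_iw_i^\gamma\ge a^\gamma+mb^\gamma$. This is clear
if $V=0$. Otherwise, let $H$ be the polynomial of degree at most~$2$ that
agrees with $y\mapsto y^\gamma$ at $a$ and~$b$ and has the same derivative
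at~$b$. For $0<y\le a$, the error formula of Hermite interpolation gives
some $\eta>0$ with
\[
  y^\gamma-H(y)=\frac{\gamma(\gamma-1)(\gamma-2)\,\eta^{\gamma-3}}6\,
  (y-b)^2(y-a)\ge0\,.
\]
The vectors $w$ and $(a,b,\dots,b)$ have the same length, sum, and sum of
squares. Therefore
\[
  \sum_iw_i^\gamma\ge\sum_iH(w_i)=H(a)+mH(b)=a^\gamma+mb^\gamma\,.
\]
If $G(\xi)\le m$, it follows that
$\Lambda(w)^\gamma=b^\gamma R(\xi)^\gamma\le b^\gamma(\xi^\gamma+m)
\le\norm w_\gamma^\gamma$.

(2) This calculation is carried out in the appendix.
\end{proof}

\begin{prop}\label{P-admissible}
For $k\ge2$, every gate in $U_k$ is $\gamma_k$-admissible.
\end{prop}

\begin{proof}
We apply Lemma~\ref{L-compare} with $\gamma=\gamma_k$. We have
$R(1)=\frac{k+1}2$, and hence $R(1)^\gamma=k$. Moreover, $R'(1)=R(1)/k$.
Consequently,
\[
  G(1)=m\qquad\text{and}\qquad
  G'(1)=\gamma\bigl(R(1)^\gamma/k-1\bigr)=0\,.
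\]
By part~(2), $G\le m$ on $[1,\infty)$. By part~(1),
$\Lambda(w)\le\norm w_{\gamma_k}$ for all $w\in(0,\infty)^k$. Letting some
entries tend to~$0$ gives the same inequality for shorter vectors. The
claim now follows from Lemma~\ref{L-unate}.
\end{proof}

\subsection{Putting the three steps together}

\begin{proof}[Proof of Theorem~\ref{T-main}]
By Proposition~\ref{P-admissible}, all gates of $B$ are
$\gamma_k$-admissible. Proposition~\ref{P-schemes} therefore gives
$\chi(B)\ge\gamma_k$. Since $B$ is unate and $1<\gamma_k<2$,
Proposition~\ref{P-transfer} gives the bound on the expected size.
\end{proof}

\section{Bases with exactly known exponents}

Corollary~\ref{C-exponent} leaves a short interval for each
$\Gamma(U_k)$. We now show that each of our two ingredients is exact for
infinitely many bases.

\subsection{The Khrapchenko exponent for odd fan-in}

\begin{thm}\label{T-odd}
For every odd $k\ge3$, we have $\chi(U_k)=\gamma_k$. In particular,
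$\chi(U_3)=\log3$.
\end{thm}

\begin{proof}
The lower bound is part of Theorem~\ref{T-main}. For the upper bound, we
use the standard hard inputs of recursive majority. Let
$\lambda=\frac{k+1}2$. Let $f$ be computed by the complete tree of $k$-ary
majority gates of depth $d\ge1$, with $k^d$ distinct variables. Consider
the inputs on which every gate agrees with exactly $\lambda$ of its
arguments. Let $X$ and $Y$ consist of those with value $1$ and~$0$,
respectively.

On such an input, there are $\lambda^d$ leaves whose entire path to the
root carries the output value. Flipping one of these leaves flips every
gate on its path, and each of these gates again agrees with exactly
$\lambda$ arguments. So every element of $X$ has at least $\lambda^d$
neighbours in~$Y$, and vice versa. Hence $K(f)\ge\lambda^d$, while
$L_{U_k}(f)\le k^d=(\lambda^d)^{\gamma_k}$.
\end{proof}

\subsection{Shrinkage exponents strictly between 1 and 2}\label{SS-exact}

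Let $D_r=\{\land,\lor,\lnot,h_r\}$, where $h_r$ is the gate from
Example~\ref{E-parity}.

\begin{thm}\label{T-exact}
For every $r\ge64$, we have $\Gamma(D_r)=\chi(D_r)=1+1/\log r$.
\end{thm}

The main work is to improve Proposition~\ref{P-admissible} for the
gate~$h_r$. The general scheme already suffices when the weights are far
from uniform. For the remaining weights, we use the structure of the
pairs.

\begin{lem}\label{L-dualrail}
For $r\ge64$ and $\gamma=1+1/\log r$, the gate $h_r$ is
$\gamma$-admissible.
\end{lem}

\begin{proof}
Let $k=2r$ and $m=k-1$. Then $r^\gamma=k$ and $1<\gamma\le7/6$. Let $w$ be
a vector of $k$ positive weights. By scaling, we may assume
$\norm w_\gamma=1$. H\"older's inequality gives $W\le k^{1-1/\gamma}=2$.
Take $R$, $G$, and $\xi$ from Lemma~\ref{L-compare}.

\medskip\noindent\emph{Case 1: $\xi\ge m/10$.}
We have $R(m/10)=m/10+5k/11\le1.11\,r$ and $m/10\ge0.198\,r>1$. Hence
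\[
  G(m/10)\le k\bigl(1.11^{7/6}-0.198^{7/6}\bigr)\le k\,(1.13-0.15)\le m\,.
\]
On the other hand, $G(1)=(r+\frac12)^\gamma-1>m$. So $G'$ is negative
somewhere between $1$ and~$m/10$. By Lemma~\ref{L-compare}(2),
$G(\xi)\le G(m/10)\le m$. Therefore $\Lambda(w)\le1$, and
Lemma~\ref{L-unate} provides the scheme.

\medskip\noindent\emph{Case 2: $\xi<m/10$.}
Now $w_i\le W/11\le2/11$ for all~$i$. Let $i'$ denote the other index in
the pair of~$i$, and put
\[
  \mu_i=\frac{w_i(1-w_{i'})}{2-w_i-w_{i'}}\,.
\]
Then $0<\mu_i\le w_i/(2-w_i)\le1/10$, and a direct calculation gives
\begin{equation}\label{eq:mu}
  \frac{2\mu_i}{w_i}=1+\mu_i-\mu_{i'}\qquad\text{and}\qquad
  \mu_i+\mu_{i'}=\frac{w_i+w_{i'}}2
  +\frac{(w_i-w_{i'})^2}{2(2-w_i-w_{i'})}\,.
\end{equation}

We claim that $M=\sum_i\mu_i$ is at most~$1$. The last denominator in
\eqref{eq:mu} exceeds~$3$, and
$(w_i-w_{i'})^2\le2(w_i-1/r)^2+2(w_{i'}-1/r)^2$. Hence
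\begin{equation}\label{eq:M}
  M\le\frac W2+\frac23\sum_i\Bigl(w_i-\frac1r\Bigr)^2\,.
\end{equation}
Let $\beta(y)=y^\gamma-\frac1k-\frac\gamma2(y-\frac1r)$ be the difference
between $y^\gamma$ and its tangent at~$1/r$. The second derivative of
$y^\gamma$ is decreasing. By Taylor's formula with integral remainder, so
is $\beta(y)/(y-1/r)^2$. At $y_0=2/11$, we have $y_0^{1/6}\ge3/4$, and
thus
\[
  \beta(y_0)\ge y_0\Bigl(y_0^{1/6}-\frac7{12}\Bigr)\ge\frac{y_0}6
  \ge\frac79\Bigl(y_0-\frac1r\Bigr)^2\,.
\]
It follows that $\beta(w_i)\ge\frac79(w_i-1/r)^2$ for all~$i$. Moreover,
$\sum_i\beta(w_i)=\gamma(1-W/2)\le\frac76(1-W/2)$. So the last term in
\eqref{eq:M} is at most $1-W/2$, which proves $M\le1$.

Next, we choose a set of indices for every input of~$h_r$. If $h_r(a)=1$,
choose an odd transversal $P$ on which $a$ is~$1$. If $h_r(b)=0$ and $b$
vanishes on some pair, choose such a pair~$Q$. If $h_r(b)=0$ and there is
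no such pair, then $b$ has exactly one~$1$ in each pair, since a pair with
two would allow an odd transversal. In that case, let $Q$ be the
transversal on which $b$ is~$0$. In all cases, $T=P\cap Q$ is non-empty,
and $a$ and $b$ differ on~$T$.

Let $\pi_a$ and $\pi_b$ be the probability distributions on $P$ and $Q$
that are proportional to~$\mu$. Condition \eqref{eq:scheme} with
$\Lambda=1$ follows once we show
\[
  \sum_{i\in T}\frac{\mu_i}{w_i}\ge\sqrt{\mu(P)\,\mu(Q)}\,.
\]
If $Q$ is a pair, then $\mu(P)\mu(Q)\le1/5<(9/20)^2$, while
$\mu_i/w_i\ge9/20$ by~\eqref{eq:mu}. If $Q$ is a transversal, then $P$ and
$Q$ together cover exactly once each pair that is disjoint from~$T$. Using
$M\le1\le|T|$ and \eqref{eq:mu}, we obtain
\[
  2\sqrt{\mu(P)\,\mu(Q)}\le\mu(P)+\mu(Q)
  =M+\sum_{i\in T}(\mu_i-\mu_{i'})
  \le2\sum_{i\in T}\frac{\mu_i}{w_i}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-exact}]
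Let $\gamma=1+1/\log r$. The gates $\land$, $\lor$, and $\lnot$ are
$\gamma$-admissible by Proposition~\ref{P-admissible}, because
$\gamma\le7/6<\gamma_2$. The gate $h_r$ is $\gamma$-admissible by
Lemma~\ref{L-dualrail}. Propositions \ref{P-schemes} and~\ref{P-transfer}
and Example~\ref{E-parity} now give
$\gamma\le\chi(D_r)\le\Gamma(D_r)\le\gamma$.
\end{proof}

\section{Conclusion}

Over every unate basis, the shrinkage exponent is at least the Khrapchenko
exponent. For $U_k$, the latter is at least $\log k/\log\frac{k+1}2$, with
equality for odd~$k$. This determines $\Gamma(U_k)$ up to an additive
error of $O(1/(k\log k))$. For the bases $D_r$ with $r\ge64$, the two
exponents coincide, and parity is an extremal function for both, as it is
over the De~Morgan basis.

We have not determined $\Gamma(U_k)$ exactly for any fixed $k\ge3$. For
odd~$k$, Theorem~\ref{T-odd} shows that a better lower bound cannot come
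from a better Khrapchenko exponent. We also leave open the exact value of
$\chi(U_k)$ for even $k\ge4$, and whether some unate basis satisfies
$\Gamma(B)>\chi(B)$.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{L-compare}(2)]
Let $c=km/2\ge1$. For $\xi\ge1$, put
\[
  A=\xi(\xi+m)+c\qquad\text{and}\qquad D=(\xi+m)^2-c\,.
\]
Then $A'=2\xi+m$ and
\[
  D-A=m(\xi-1)\ge0\,,\qquad A-A'=(\xi-1)^2+m(\xi-1)+c-1\ge0\,.
\]
So $0<A'\le A\le D$. Furthermore,
\[
  R=\frac A{\xi+m}\,,\qquad R'=\frac D{(\xi+m)^2}\,,\qquad
  R''=\frac{2c}{(\xi+m)^3}\,.
\]
The derivative $G'=\gamma(R^{\gamma-1}R'-\xi^{\gamma-1})$ has the same
sign as
\[
  F(\xi)=(\gamma-1)\ln\frac{R(\xi)}\xi+\ln R'(\xi)\,,
\]
and $F(\xi)\to0$ as $\xi\to\infty$. Differentiating gives
\[
  F'(\xi)=\frac{c\,A'}{\xi(\xi+m)A}\,\bigl(\theta(\xi)-(\gamma-1)\bigr)\,,
  \qquad\text{where }\theta(\xi)=\frac{2\xi A}{A'D}\,.
\]

We show that $\theta$ is non-decreasing. With $y=\xi A'$, we have
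\[
  \frac{\theta'}\theta
  =\frac1\xi-\frac2{A'}+\frac{A'D-AD'}{AD}
  =m\Bigl(\frac1y-\frac{A+A'-y}{AD}\Bigr)\,.
\]
This is non-negative, because
\[
  y\,(A+A'-y)\le\frac{(A+A')^2}4\le A^2\le AD\,.
\]

Thus $F'$ changes sign at most once, and only from negative to positive.
On every closed interval, $F$ therefore attains its maximum at an end
point. If $G'(\xi_0)\le0$, then $F(\xi_0)\le0$. Since $F$ tends to~$0$ at
infinity, it follows that $F\le0$ on $[\xi_0,\infty)$. Hence $G'\le0$ on
this interval.
\end{proof}

\end{document}
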